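\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Zu}{\widehat{\Z}^{\times}}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title[Additive reducts of real addition with order and integers]{Definability in the additive reducts of real addition with order and integers}
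\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\`es and Choffrut proved that one can decide whether a relation definable in $\str{\R,+,<,\Z}$ is definable in $\str{\R,+,<,1}$. We show that the second structure may be replaced by any reduct of the first that contains addition, even when the reduct is part of the input. This answers their question about the structure without order. The proof lists all these reducts: there are 27 of them, together with a family indexed by the closed subgroups of $\Zu$.

For each proper additive reduct with finitely many relations we also find the exact complexity. The problem is coNP-complete for quantifier-free formulas, complete for the $k$-th universal level of the weak exponential hierarchy for $\Sigma_k$ formulas, and equivalent to Presburger arithmetic in general. Without addition it can be undecidable.
\end{abstract}

\maketitle

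\section{Introduction}

Let $\cM=\str{\R,+,<,\Z}$, and call a relation \emph{mixed} if it is first-order definable in $\cM$ without parameters. The theory of $\cM$ is decidable \cite{Wei99}. B\`es and Choffrut \cite{BC21} showed how to decide whether a mixed relation is definable in $\str{\R,+,<,1}$, in triply exponential time for each fixed arity. They also showed that no structure lies strictly between these two, and they asked whether one can likewise decide if the order is needed to define a mixed relation.

We treat all such questions together. An \emph{additive reduct} is an expansion of $\str{\R,+}$ by a family of mixed relations. Structures with the same definable relations are identified.

\begin{thm}\label{th:dec}
Given formulas of $\cM$ defining relations $X,Y_1,\dots,Y_k$, one can decide whether $X$ is definable in $\str{\R,+,Y_1,\dots,Y_k}$.
\end{thm}

Addition cannot be dropped from this statement (Proposition \ref{pr:undec}).

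The theorem rests on a complete list of the additive reducts. Write $\cA=\str{\R,+,1}$ and $\cA(Y_1,\dots,Y_k)=\str{\R,+,1,Y_1,\dots,Y_k}$. Put $\N=\{0,1,\dots\}$, $I=[0,1]$, $C=\Z+(0,\frac12)$, and
\[
C_+=C\cup\{1,2,\dots\}\cup\{-\tfrac12,-\tfrac32,\dots\},\qquad
C_-=C\cup\{-1,-2,\dots\}\cup\{\tfrac12,\tfrac32,\dots\}.
\]
The \emph{symmetric part} of an additive reduct consists of its definable relations $X$ with $X=-X$; these are closed under first-order definitions. The profinite group $\Zu=\varprojlim(\Z/m\Z)^\times$ acts on $\Q/\Z$, whose elements we view as subsets of $\R$. For a closed subgroup $G$, let $\cZ_G$ be the expansion of $\str{\R,+}$ by the sets $\bigcup_{g\in G}gc$, for $c\in\Q/\Z$. For instance $\cZ_{\Zu}=\str{\R,+,\Z}$.

\begin{thm}\label{th:class}
The additive reducts are the following pairwise distinct structures:
\begin{enumerate}
\item the eleven structures $\cA$, $\cA(I)$, $\cA(<)$, $\cA(C_+)$, $\cA(C_-)$, $\cA(\Z)$, $\cA(\N)$, $\cA(C)$, $\cA(C,\N)$, $\cA(\Z,I)$ and $\cM$;
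\item $\str{\R,+,<}$ and $\str{\R,+,C}$;
\item the symmetric parts of the thirteen structures above;
\item $\str{\R,+}$;
\item the structures $\cZ_G$, where $G$ is a closed subgroup of $\Zu$.
\end{enumerate}
\end{thm}

The sets $C_\pm$ show that the order is essential in the dichotomy of \cite{BC21}: they are not definable in $\cA(<)$, and yet $\cA(C_\pm)$ does not define $\Z$.

For complexity statements, atomic formulas are inequalities between terms built from variables, rational constants, addition, multiplication by rational constants and the floor function. Numbers are written in binary and the arity is not fixed. A $\Sigma_k$ formula is prenex with $k$ quantifier blocks, the first being existential. The class $\Pi_k^{\mathrm{EXP}}$ is alternating exponential time with $k$ blocks, the first being universal, so $\Pi_1^{\mathrm{EXP}}=\mathrm{coNEXP}$.

\begin{thm}\label{th:cx}
Fix an additive reduct $\cS\neq\cM$ with finitely many relations, for example $\str{\R,+,<,1}$ or $\str{\R,+,\Z}$. Deciding whether the relation given by a formula is definable in $\cS$ is
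\begin{enumerate}
\item $\mathrm{coNP}$-complete for quantifier-free formulas;
\item $\Pi_k^{\mathrm{EXP}}$-complete for $\Sigma_k$ formulas, for every $k\ge1$;
\item polynomial-time equivalent to Presburger arithmetic for arbitrary formulas, and in particular solvable in doubly exponential space.
\end{enumerate}
\end{thm}

\subsection*{Other related works}
In \cite{BC22}, B\`es and Choffrut enlarged the class of inputs: definability in $\cA(<)$ and in $\cM$ is decidable for relations recognized by automata in an integer base. For weak automata and $\cA(<)$, see also Milchior \cite{Mil16}. Walsberg \cite{Wal20} extended the absence of intermediate structures to certain o-minimal expansions of $\str{\R,+,<}$. In all these results the smaller structure contains the order.

Over the integers, Conant \cite{Con18} showed that nothing lies strictly between $\str{\Z,+,1}$ and $\str{\Z,+,<}$, and Choffrut and Frigeri \cite{CF10} solved the corresponding decision problem. Chistikov and Haase \cite{CH20} gave an elementary upper bound and a $\Pi_2^{\mathrm P}$ lower bound for it, and proved coNP-completeness for the rational analogue. The role of a bounded interval between an additive group and its order is known from work on additive reducts, see \cite{AP22,AFK24}. That definability in $\cA(<)$ can be tested on rational lines is \cite[Theorem 8.1]{BC21}; we extend this idea to all eleven structures of Theorem \ref{th:class}(1). Our treatment of quantifier blocks follows Haase et al.\ \cite{HKMMZ24}.

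The paper is organized as follows. Section \ref{s:pre} collects normal forms. Section \ref{s:lim} introduces two limits of a relation in a given direction, and six conditions comparing them. Section \ref{s:line} shows what becomes definable when a condition fails. Section \ref{s:char} characterizes the reducts that define $1$, and Section \ref{s:noone} the others. Section \ref{s:dec} is devoted to decidability and complexity.

\section{Preliminaries}\label{s:pre}

Definability is always without parameters. Multiplication by a rational is definable in every additive reduct, so we may rescale relations freely. Rational translations are available when $1$ is definable. A relation is \emph{semilinear} if it is definable in $\cA(<)$, that is, if it is a Boolean combination of rational half-spaces \cite{FR75}.

For $x\in\R^n$, let $|x|$ be its maximum norm, $\fl x$ its componentwise integer part, and $\fr x=x-\fl x$. Let $\Lambda_h$ be the set of nonzero linear forms with integer coefficients in $[-h,h]$.

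\begin{defi}
A relation has \emph{type} $(h,B,D)$ if it is a Boolean combination of conditions
\[
\lambda(\fl x)\le b,\qquad \fl{x_i}\equiv r \pmod D,\qquad \lambda(\fr x)\le c,
\]
where $\lambda\in\Lambda_h$ and $b,r,c$ are integers with $|b|\le B$ and $|c|\le h$. It is \emph{normal of height} $H$ if it has type $(H,H,1)$.
\end{defi}

Every mixed relation is a finite union of sets $A+P$, with $A\subseteq\Z^n$ definable in $\str{\Z,+,<}$ and $P\subseteq[0,1)^n$ semilinear \cite{BFL08}. By quantifier elimination in these two theories, it has some type.

\begin{lem}\label{le:normal}
If $X\subseteq\R^n$ has type $(h,B,D)$, then $\frac1DX$ is normal of height $B+(n+1)hD$.
\end{lem}

\begin{proof}
Distinguish cases according to $r=\fl{D\fr x}$, and substitute $\fl{Dx}=D\fl x+r$ and $\fr(Dx)=D\fr x-r$ in the definition of $X$.
\end{proof}

The following facts can be read off the normal form.
\begin{enumerate}
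\item[(F1)] A nonempty mixed relation has a rational point. Hence mixed relations that agree on $\Q^n$ are equal.
\item[(F2)] A bounded mixed relation is semilinear and is definable in $\cA(I)$.
\item[(F3)] Let $X$ be mixed and $v\in\Q^n$. There is an integer $p\ge1$ such that, for every $x\in\R^n$, the \emph{trace} $A=\{t\mid x+tv\in X\}$ has locally finite boundary and has \emph{ultimate period} $p$, meaning that $A\sd(A+p)$ is bounded.
\item[(F4)] The boundary of a mixed subset of $\R$ lies in some $\frac1d\Z$. So a mixed subset with empty interior lies in some $\frac1d\Z$; we then call it \emph{discrete}.
\end{enumerate}
A mixed relation is \emph{periodic} if it is invariant under $p\Z^n$ for some integer $p\ge1$.

\begin{lem}\label{le:periodic}
Every periodic relation is a Boolean combination of conditions $\alpha(x)\in C$, where $\alpha$ is a nonconstant rational affine form. It is definable in $\str{\R,+,C}$.
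\end{lem}

\begin{proof}
We have $\Z=(C-\frac14)\setminus(C\cup(C+\frac12))$ and $\Z+(0,\beta)=C\cap(C+\beta-\frac12)$ for $0<\beta\le\frac12$. This handles the sets $\Z+J$, where $J$ is an interval with rational endpoints. In general, rescale so that $X=\Z^n+P$ with $P\subseteq[0,1)^n$ semilinear. Cut $[0,1)^n$ into rational boxes $Q$ so small that $\lambda(Q)$ has length less than $1$ for each integer form $\lambda$ used to define $P$. The set $\Z^n+Q$ is given by conditions on single coordinates. On it, $\lambda(\fr x)\le c$ is equivalent to $\lambda(x)\in\Z+(\lambda(Q)\cap(-\infty,c])$.

In $\str{\R,+,C}$ we define $\Z$ as $\{t\mid C+t=C\}$. The relation $\fr x<\fr y$ is definable too: the sets $\Z$, $C$, $\frac12\Z\setminus\Z$, $-C$ come in this order, and within $C$ or $-C$ the relation means $y-x\in C$. It orders the $m$ cosets of $\Z$ in $\frac1m\Z$, so each is definable. Hence so is each rational translate of $C$.
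\end{proof}

A \emph{congruence} is a condition $\lambda(x)\in c$, with $\lambda$ a rational linear form and $c\in\Q/\Z$. For $g\in\Zu$, let $\cZ^g$ be the expansion of $\str{\R,+}$ by predicates $P_c$, $c\in\Q/\Z$, where $P_c$ is interpreted as $gc$. Write $\cZ=\cZ^1$.

\begin{lem}\label{le:qe}
The relations definable in $\str{\R,+}$ are the Boolean combinations of rational linear equations. For $\str{\R,+,C}$ one must also allow periodic relations, and for $\cZ$ congruences. The same holds for $\cA$, $\cA(C)$ and $\cA(\Z)$ respectively, with affine equations. All the structures $\cZ^g$ are elementarily equivalent.
\end{lem}

\begin{proof}
We eliminate $\exists y$ from a conjunction of literals. If an equation involves $y$, we substitute. Otherwise we may drop the negated equations involving $y$, since the other literals define a periodic set of values of $y$. The projection of a periodic relation is periodic, so only congruences remain.

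Rescale $y$ so that its coefficients are integers. For $b\neq0$, the atom $P_c(by+\lambda(x))$ is the disjunction of the atoms $P_{c'}(y+\lambda(x)/b)$ with $bc'=c$. We may thus assume that $y$ has coefficient $1$ wherever it occurs. If a positive literal $P_c(y+\mu(x))$ occurs, replace every $P_{c'}(y+\mu'(x))$ by $P_{c'-c}(\mu'(x)-\mu(x))$. If none occurs, drop all literals involving $y$, as $\R/\Z$ is infinite. These steps are valid in every $\cZ^g$, and the truth of a variable-free atom does not depend on $g$.
\end{proof}

\begin{lem}\label{le:nondef}
The set $\Z$ is not definable in $\cA(C_\pm)$, nor $\N$ in $\cA(\Z,I)$, nor $I$ in $\cA(C,\N)$, nor $C$ in $\cA(\N)$.
\end{lem}

\begin{proof}
Order $\Gamma=\R\times\Z$ lexicographically, with the first coordinate dominant. It has a least positive element and $|\Gamma/m\Gamma|=m$ for all $m\ge1$, so it is elementarily equivalent to $\str{\Z,+,<}$. For a sign $\sigma=\pm1$, the homomorphism $(s,k)\mapsto s+\sigma k$ onto $\R$ has kernel generated by $z=(1,-\sigma)$. It identifies $[0,z)$ with $\R$, addition modulo $z$ with $+$, and $\{\gamma\mid0<2\gamma<z\}$ with $C_\sigma$. (This is the classical winding construction of cyclically ordered groups; see \cite{LL13}.) If $\cA(C_\sigma)$ defined $\Z$, then $\Gamma$ would define with parameters the corresponding subset of $[0,z)$, and hence its part $\{0\}\times\N$ where $2\gamma<z$. That set is bounded and has no maximum, which is impossible.

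Next take an elementary extension $\str{\R^*,+,<,\Z^*}$ of $\cM$ with an element $w>0$ such that $\Q w\subseteq\Z^*$. Choose a $\Q$-linear map $f:\R^*\to\Q$ that vanishes on the convex hull of $\R$ and has $f(w)=1$. The involution $x\mapsto x-2f(x)w$ preserves $+,1,\Z,I$ but not $\N$. Choose instead $f$ vanishing on $\Z^*$ with $f(1/\sqrt2)=1$. Then the bijection $x\mapsto x+f(x)w$ preserves $+,1,C,\N$ but not $I$.

Finally, a $\Q$-linear automorphism of $\R$ fixing $1$ and sending $\sqrt2$ to $-\sqrt2$ preserves $\N$ but not $C$.
\end{proof}

\section{Limits of a relation}\label{s:lim}

We compare what is seen from a point after a very long step with what is seen after a very short one.

\begin{defi}
For a mixed relation $X\subseteq\R^n$ and $v\in\Q^n$, put
\begin{align*}
X^{\infty v}&=\{x\mid x+k!\,v\in X\text{ for all large }k\in\N\},\\
X^{\eps v}&=\{x\mid x+\delta v\in X\text{ for all small }\delta>0\}.
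\end{align*}
We write $X^{-\infty v}$ and $X^{-\eps v}$ for the limits in the direction $-v$. When $n=1$ and $v=1$ we omit $v$.
\end{defi}

By (F3), both operations commute with Boolean operations and are unchanged when $v$ is multiplied by a positive rational. They also commute with preimages under rational affine maps, $v$ being replaced by its image under the linear part.

A \emph{sign class} of $\Lambda_H$ is a maximal set on which each $\lambda\in\Lambda_H$ has constant sign, zero included. Its span is the intersection of the kernels that contain it.

\begin{lem}\label{le:limits}
Let $X$ be normal of height $H$, and let $F$ be the sign class of $v$. Both limits depend only on $F$. The relation $X^{\infty v}$ is normal of height $H$ and is invariant under the integer vectors in the span of $F$. The relation $X^{\eps v}$ is normal of height $(n+1)H$.
\end{lem}

\begin{proof}
To obtain $X^{\infty v}$, replace each atom $\lambda(\fl x)\le b$ with $\lambda(v)\ne0$ by the truth value of $\lambda(v)<0$. For $X^{\eps v}$, let $e_i=1$ if $\fr x_i=0$ and $v_i<0$, and $e_i=0$ otherwise. For small $\delta>0$ we have $\fl{x+\delta v}=\fl x-e$ and $\fr(x+\delta v)=\fr x+e+\delta v$. Distinguish cases according to $e$ and substitute.
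\end{proof}

In particular, limits of mixed relations are mixed.

\begin{defi}
A mixed relation $X$ satisfies one of the following conditions if the corresponding identity holds for all $v\in\Q^n$.
\[
\begin{array}{llll}
\text{(Z)}&(X^{\infty v})^{\eps v}=X^{\infty v}=(X^{\infty v})^{-\eps v}\qquad&\text{(I)}&(X^{\eps v})^{\infty v}=X^{\eps v}\\[2pt]
\text{(N)}&X^{\infty v}=X^{-\infty v}&\text{(C)}&X^{\eps v}=X^{-\eps v}\\[2pt]
\text{(E$_+$)}&X^{\infty v}=X^{\eps v}&\text{(E$_-$)}&X^{\infty v}=X^{-\eps v}
\end{array}
\]
\end{defi}

Each condition is preserved by Boolean operations and rational affine preimages. If it fails, then by (F1) it fails at a rational point. So \emph{it holds for $X$ if and only if it holds for all traces $\{t\mid x+tv\in X\}$ with $x,v\in\Q^n$.}

For $A\subseteq\R$ with ultimate period $p$, the conditions have a simple meaning. The sets $A^{\pm\infty}$ are the periodic sets that agree with $A$ near $\pm\infty$, and the sets $A^{\pm\eps}$ differ from $A$ only at boundary points. Therefore:
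\begin{itemize}
\item (Z) says that $A^{\pm\infty}\in\{\emptyset,\R\}$, that is, $A$ is semilinear.
\item (C) says that $A$ or its complement is discrete.
\item (I) says that $A^{\eps}$ and $A^{-\eps}$ are periodic. If it holds, $A$ differs from a periodic set by a discrete set. If it fails, the bounded set $A\sd(A+p)$ is infinite.
\end{itemize}

\begin{exa}\label{ex:gen}
Finite sets of rationals satisfy all six conditions. We have $C_+^{\infty}=C_+^{\eps}=\Z+[0,\frac12)$ and $C_+^{-\infty}=C_+^{-\eps}=\Z+(0,\frac12]$. For $C_-$ the two limits at infinity are exchanged. The following sets satisfy exactly the conditions shown.
\[
\begin{array}{c|c|c|c|c|c}
I&(0,\infty)&\Z&\N&C&C_\sigma\\ \hline
\text{Z, N}&\text{Z}&\text{N, I, C}&\text{I, C}&\text{N, I}&\text{I, E}_\sigma
\end{array}
\]
\end{exa}

\section{Subsets of the line}\label{s:line}

\begin{lem}\label{le:unary}
Let $A\subseteq\R$ be mixed.
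\begin{enumerate}
\item If $A$ is bounded and infinite, then $\cA(A)$ defines $I$.
\item If $A$ is discrete and infinite, then $\cA(A)$ defines $\Z$.
\item If $A$ satisfies \textup{(I)} but not \textup{(C)}, then $\cA(A)$ defines $C\cup L\cup(\frac12-L)$ for some $L\subseteq\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The supremum $s$ of the interior of $A$ is rational. Take a rational $\delta>0$ with $(s-\delta,s)\subseteq A$. Since $A\cap[s,\infty)$ is finite, the set $(A-s+\delta)\cap(s-A)$ consists of $(0,\delta)$ and finitely many rationals.

(2) For some $d$ and an ultimate period $p$ we have $p\Z\subseteq A-A\subseteq\frac1d\Z$. So $\frac1d\Z$ is a finite union of rational translates of $A-A$.

(3) After rescaling, $A\setminus\Z=J+(0,1)$, where $J\subseteq\Z$ is periodic with least period $m\ge2$. Let
\[
E_0=\{t\mid t+j\in A\leftrightarrow j\in J\text{ for }j=0,\dots,m-1\}.
\]
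Then $E_0\setminus\Z=m\Z+(0,1)$. Put $\beta=\frac1{2m}\le\frac14$ and $E=\frac1m(E_0\cap(E_0-\frac12))$. We get
\[
\Z+(0,\beta)\subseteq E\subseteq\Z+[0,\beta].
\]
Finitely many translates $E+c$, with $c$ rational and $0<c<\frac12-\beta$, cover $\Z+[\beta,\frac12-\beta]$, and they lie in $C$. Their union with $E$ and $\frac12-E$ is the required set, with $L=E\cap\Z$.
\end{proof}

We shall use twice that \emph{a segment $J$ with endpoints $0$ and $a\neq0$ allows one to define boundaries}. Indeed the sets $(J-\frac\delta2)\cap(\frac\delta2-J)$, for $\delta\in J\setminus\{0\}$, form a base of neighborhoods of $0$.

\begin{prop}\label{pr:fail}
Let $\cS$ be an additive reduct that defines $1$. Say that a condition \emph{fails in} $\cS$ if some $\cS$-definable relation violates it.
\begin{enumerate}
\item If \textup{(I)} fails, then $\cS$ defines $I$.
\item Suppose that $\cS$ defines $\Z$. If \textup{(N)} fails, it defines $\N$. If \textup{(C)} fails, it defines $C$.
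\item Suppose that \textup{(Z)} holds in $\cS$. If \textup{(C)} fails, it defines $I$. If \textup{(N)} fails, it defines $<$.
\item Suppose that \textup{(Z)} fails and $\cS$ does not define $\Z$. Then for some sign $\sigma$ it defines $C_\sigma$, and \textup{(E$_\sigma$)} holds in $\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
Passing to traces, we may assume that each failure is witnessed by a definable set $A\subseteq\R$.

(1) Apply Lemma \ref{le:unary}(1) to $A\sd(A+p)$.

(2) If (N) fails, pick a rational $t\in A^{\infty}\sd A^{-\infty}$. Then $\{k\in\Z\mid t+kp\in A\}$ differs from $\N$ or $-\N$ by a finite set. Suppose that (C) fails. If $A$ violates (I), use (1). Otherwise remove $\frac12\Z$ from the set given by Lemma \ref{le:unary}(3).

(3) If the semilinear set $A$ violates (C), then $A^\eps$ is semilinear and different from $\emptyset$ and $\R$. It is not periodic, so (1) applies. If $A$ violates (N), then it violates (C) and differs from a half-line by a bounded set, and we conclude by (F2).

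(4) By Lemma \ref{le:unary}(2), every discrete set definable in $\cS$ is finite. The boundary of $A$ is discrete and infinite, so $I$ is not definable. By (1), condition (I) holds in $\cS$. Moreover $A$ violates (C), since it is neither finite nor cofinite. Hence some set $C'=C\cup L\cup(\frac12-L)$ with $L\subseteq\Z$ is definable. The sets
\[
C'\sd(C'+1),\qquad C'\cap-C',\qquad\R\setminus(C'\cup-C')
\]
are discrete, hence finite. The first shows that membership in $L$ is eventually constant in both directions. The other two show that $L$ differs from $\sigma\N$ by a finite set, for some sign $\sigma$. So $C'\sd C_\sigma$ is finite and $C_\sigma$ is definable.

Let $B\subseteq\R$ be any definable set. By (I), it differs from a periodic set by a discrete set. Express that periodic set as in Lemma \ref{le:periodic} and replace $C$ by $C_\sigma$. The resulting set $B'$ is definable and satisfies (E$_\sigma$). The set $B\sd B'$ is discrete, hence finite, so $B$ satisfies (E$_\sigma$).
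\end{proof}

\section{Characterization of the reducts with a constant}\label{s:char}

\begin{thm}\label{th:char}
A mixed relation is definable in a structure of the following table if and only if it satisfies the conditions written below that structure.
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
\cA&\cA(I)&\cA(<)&\cA(C_\sigma)&\cA(\Z)&\cA(\N)&\cA(C)&\cA(C,\N)&\cA(\Z,I)\\ \hline
\mathrm{Z,C}&\mathrm{Z,N}&\mathrm Z&\mathrm E_\sigma&\mathrm{N,C}&\mathrm C&\mathrm{N,I}&\mathrm I&\mathrm N
\end{array}
\]
\end{thm}

We begin with necessity. Traces of semilinear relations are semilinear, so (Z) holds in $\cA(<)$. By Lemma \ref{le:nondef} and Proposition \ref{pr:fail}, condition (N) holds in $\cA(\Z,I)$, (I) holds in $\cA(C,\N)$, and (C) holds in $\cA(\N)$. For the same reason one of (E$_\pm$) holds in $\cA(C_\sigma)$, and by Example \ref{ex:gen} it is (E$_\sigma$). Each remaining structure is a reduct of the two that correspond to its conditions.

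For sufficiency we may assume that $X\subseteq\R^n$ is normal of height $H$. Write $\Lambda=\Lambda_H$.

\subsection{Behavior at infinity}

\begin{lem}\label{le:far}
Let $X$ be normal. If it satisfies \textup{(Z)}, \textup{(N)}, or both, then it is definable in $\cA(<)$, $\cA(\Z,I)$, or $\cA(I)$ respectively. If it satisfies \textup{(N)} and $X\subseteq\Z^n$, then it is definable in $\cA(\Z)$.
\end{lem}

\begin{proof}
Let $L$ be an intersection of kernels of forms of $\Lambda$. We prove the conclusion for $X\cap U$, for every \emph{tube} $U=L+[-r,r]^n$ with $r\in\N$, by induction on $\dim L$. The lemma is the case $L=\R^n$. For $L=\{0\}$ use (F2), or finiteness if $X\subseteq\Z^n$.

Let $L\ne\{0\}$, and let $\Lambda'$ consist of the forms of $\Lambda$ that do not vanish on $L$. Their kernels cut $L$ into open cones, which we call chambers. For a chamber $K$, Lemma \ref{le:limits} shows that $X^{\infty v}$ is the same relation $X^K$ for all rational $v\in K$, and that it is invariant under $L\cap\Z^n$. Put
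\[
U'=\{x\in U\mid|\lambda(x)|>H+nH(r+1)\text{ for all }\lambda\in\Lambda'\}.
\]
Let $x\in U'$ lie within distance $r$ of $y\in L$. For $\lambda\in\Lambda'$, the numbers $\lambda(x)$, $\lambda(y)$, $\lambda(\fl x)$ have the same sign, and $|\lambda(\fl x)|>H$. So these signs determine a chamber $K$, and
\begin{equation}\label{eq:deep}
x\in X\iff x\in X^K.
\end{equation}
The set $U\setminus U'$ is covered by finitely many tubes around the spaces $L\cap\ker\lambda$, $\lambda\in\Lambda'$, and the induction hypothesis applies to these. The sets $U$ and $U'$ are definable in $\cA(I)$. Their intersections with $\Z^n$ are definable in $\cA(\Z)$, because $U\cap\Z^n$ is a finite union of cosets of $L\cap\Z^n$. It remains to define $X\cap U'$.

Assume (Z). Then $X^K$ is locally constant, hence constant, along every line with rational direction $v\in K$. These directions span $L$. So $X^K\cap U=L+(X^K\cap[-r,r]^n)$ is definable in $\cA(I)$, and $X\cap U'$ is semilinear by \eqref{eq:deep}.

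Assume (N). We claim that $X^K$ does not depend on $K$. It suffices to compare chambers $K,K'$ with a common facet. Take a rational $u$ in the relative interior of this facet ($u=0$ if $\dim L=1$) and a rational $v\in K$. For a large integer $M$ we have $Mu+v\in K$ and $Mu-v\in K'$. The description of limits in Lemma \ref{le:limits} and two applications of (N) give
\[
X^K=(X^{\infty u})^{\infty v}=(X^{-\infty u})^{\infty v}=X^{\infty(-Mu+v)}=X^{\infty(Mu-v)}=X^{K'}.
\]
Hence $X\cap U'=(X^K\cap U)\cap U'$ for any one chamber $K$. The set $X^K\cap U$ is the sum of $L\cap\Z^n$ and a bounded mixed relation, so it is definable in $\cA(\Z,I)$. If $X\subseteq\Z^n$, this bounded relation is finite and $\cA(\Z)$ suffices. If (Z) also holds, we saw that $\cA(I)$ suffices.
\end{proof}

\subsection{Local behavior}

A locally finite family $\cH$ of rational hyperplanes partitions $\R^n$ into \emph{cells}, according to the position of a point on, or on either side of, each hyperplane. A cell is convex and open in its affine hull.

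\begin{lem}\label{le:flat}
Suppose that $X$ satisfies \textup{(C)} and is a union of cells of $\cH$. If two points lie on the same members of $\cH$, then both or neither belong to $X$.
\end{lem}

\begin{proof}
Let $E$ be the intersection of these members, with $E=\R^n$ if there are none. The two points lie in cells that are open in $E$. Any two such cells are joined by a chain of such cells in which neighbors share a facet. Take $x$ in the relative interior of a shared facet, and a rational $v$ parallel to $E$ but not to the facet. For small $\delta>0$, the points $x+\delta v$ and $x-\delta v$ lie in the two neighbors. Now apply (C).
\end{proof}

If $X$ satisfies (Z) and (C), it is semilinear, and Lemma \ref{le:flat} with a finite family shows that it is definable in $\cA$.

From now on $\cH$ consists of the hyperplanes $\lambda(x)=c$ with $\lambda\in\Lambda$ and $c\in\Z$. Then $X$ is a union of cells, and there are finitely many cells modulo $\Z^n$. For each representative $P$, choose a rational point $q\in P$, let $W$ be the direction of its affine hull, and put
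\[
A_P=(X-q)\cap\Z^n,\qquad\text{so that}\qquad X=\bigcup_P(A_P+P).
\]
The relation $A_P$ is normal and is definable in $\cA(\N)$. If $X$ satisfies (N), then so does $A_P$, which is then definable in $\cA(\Z)$ by Lemma \ref{le:far}.

\medskip\noindent\emph{Assume} (C). The set $P'$ of points lying on the same members of $\cH$ as $q$ is given by the conditions $\lambda(x)=\lambda(q)$ when $\lambda(q)\in\Z$, and $\lambda(x)\notin\Z$ otherwise. It is definable in $\cA(\Z)$. Lemma \ref{le:flat} gives $X=\bigcup_P(A_P+P')$. This settles $\cA(\N)$ and $\cA(\Z)$.

\medskip\noindent\emph{Assume} (I). For $v\in W\cap\Z^n$ we have $A_P=(X^{\eps v}-q)\cap\Z^n$. The normal relation $X^{\eps v}$ equals $(X^{\eps v})^{\infty v}$, so it is invariant under $v$. Thus $A_P$ is invariant under $W\cap\Z^n$, and
\[
A_P+P=(A_P+q+W)\cap(\Z^n+P).
\]
Indeed, if $a+q+w=b+y$ with $a\in A_P$, $w\in W$, $b\in\Z^n$ and $y\in P$, then $b-a\in W\cap\Z^n$, so $b\in A_P$. Since $\Z^n+P$ is periodic, this settles $\cA(C,\N)$ and $\cA(C)$.

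\medskip\noindent\emph{Assume} (E$_\sigma$), with $X\neq\emptyset$. We use induction on the least $d$ such that countably many affine spaces of dimension $d$ cover $X$. It is also the largest dimension of a cell in $X$.

Let $P$ have dimension $d$, and let $a\in\Z^n$ and $v\in\Z^n\setminus W$. For small $\delta>0$, the points $a+q\pm\delta v$ lie in cells of dimension greater than $d$, hence outside $X$. By (E$_\sigma$) we get $a+q\notin X^{\infty v}$. So $A_P$ contains no progression $a+\N v$ with $v\notin W$. Being Presburger-definable, $A_P$ is a finite union of sets $a+\N v_1+\dots+\N v_k$ \cite{GS66}. It therefore lies in finitely many cosets of $W$.

Condition (E$_\sigma$) implies (I), because $X^{\pm\infty v}$ is invariant under a positive multiple of $v$. So $A_P$ is invariant under $W\cap\Z^n$, and $A_P+P$ is a finite union of sets $a+(W\cap\Z^n)+P$. If $d=0$, then $X$ is a finite set of rational points. Otherwise each of these sets is the image of a periodic subset of $\R^d$ under an injective rational affine map. Express this subset as in Lemma \ref{le:periodic} and replace $C$ by $C_\sigma$, which changes it only on countably many hyperplanes of $\R^d$. Taking the union of the images over all $P$ of dimension $d$, we get a relation $Y$ definable in $\cA(C_\sigma)$ such that $X\sd Y$ is empty or has dimension less than $d$. Since $X\sd Y$ satisfies (E$_\sigma$), the induction hypothesis applies to it. This proves Theorem \ref{th:char}.\qed

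\begin{cor}\label{co:eleven}
The additive reducts that define $1$ are the eleven distinct structures of Theorem \textup{\ref{th:class}(1)}.
\end{cor}

\begin{proof}
Let $\cS$ define $1$. Proposition \ref{pr:fail} bounds $\cS$ from below, and Theorem \ref{th:char} bounds it from above.

If (Z) holds in $\cS$, we get $\cA(<)$ when (N) fails, and otherwise $\cA(I)$ or $\cA$ according as (C) fails or holds. If (Z) fails and $\Z$ is not definable, we get $\cA(C_\pm)$.

Suppose that $\Z$ is definable and (N) holds. We get $\cA(\Z,I)$ when (I) fails, and otherwise $\cA(C)$ or $\cA(\Z)$ according as (C) fails or holds. If (N) fails, the same three cases give $\cA(\N,I)=\cM$, $\cA(C,\N)$ and $\cA(\N)$.

Example \ref{ex:gen} and Theorem \ref{th:char} show that the eleven structures are distinct.
\end{proof}

\section{Reducts without a constant}\label{s:noone}

\subsection{Three more conditions}

We add the conditions
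\[
\text{(S)}\ \ X=-X,\qquad\text{(D)}\ \ X=2X,\qquad\text{(H)}\ \ q\in X\leftrightarrow q\in X^{\infty q}\text{ for all }q\in\Q^n.
\]

\begin{lem}\label{le:homog}\hfill
\begin{enumerate}
\item A relation definable in $\cA(<)$ (resp.\ $\cA$) is definable in $\str{\R,+,<}$ (resp.\ $\str{\R,+}$) if and only if it satisfies \textup{(D)}.
\item A relation definable in $\cA(C)$ (resp.\ $\cA(\Z)$) is definable in $\str{\R,+,C}$ (resp.\ $\cZ$) if and only if it satisfies \textup{(H)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Doubling is an automorphism of $\str{\R,+,<}$. Conversely, under (D) we may replace each atom in a quantifier-free definition by its eventual truth value at $2^kx$. This depends only on the sign of a linear form, and for an equation only on whether that form vanishes.

(2) Write $X$ as in Lemma \ref{le:qe}. Obtain $X'$ by replacing each equation $\lambda(x)=c$ with $c\ne0$ by ``false''. For rational $q$ and large $k$, the point $(1+k!)q$ satisfies none of these equations. It satisfies the same linear equations and periodic relations as $q$. Thus $q\in X'\leftrightarrow q\in X^{\infty q}$, and (H) is equivalent to $X=X'$ by (F1). If $X$ is definable without $1$, it has a presentation with no such equation, for which $X=X'$.
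\end{proof}

Let $\varphi$ define $X$ in $\cZ$, and let $gX$ be the relation that $\varphi$ defines in $\cZ^g$. By Lemma \ref{le:qe}, it does not depend on the choice of $\varphi$. We obtain an action of $\Zu$ on the $\cZ$-definable relations that fixes $+$ and $\Z$ and commutes with first-order definitions. The stabilizer $G_X$ of $X$ is open, since $\varphi$ involves finitely many predicates.

\begin{lem}\label{le:galois}
Let $X$ and the $Y_i$ be definable in $\cZ$, and put $G=\bigcap_iG_{Y_i}$. Then $X$ is definable in $\str{\R,+,\Z,(Y_i)_i}$ if and only if $G\subseteq G_X$. This structure is $\cZ_G$, and distinct closed subgroups give distinct structures.
\end{lem}

\begin{proof}
The inclusion is necessary because the action commutes with definitions. Assume it. By compactness of $\Zu$ it already holds for finitely many $Y_i$. Choose $m$ such that their formulas and that of $X$ use only predicates $P_{j/m}$. Let $X[z]$ and $Y_i[z]$ be obtained by replacing $P_{j/m}$ by $jz/m+\Z$. These are uniformly definable from $z$ in $\str{\R,+,\Z}$. If $z$ is an integer prime to $m$, they equal $gX$ and $gY_i$ for any $g\in\Zu$ with $g\equiv z\pmod m$. So $X$ is defined by
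\[
\exists z\in\Z\ \Bigl(\bigwedge_{p\mid m,\ p\text{ prime}}z\notin p\Z\ \wedge\ \bigwedge_iY_i[z]=Y_i\ \wedge\ x\in X[z]\Bigr).
\]
Finally, a closed subgroup $G$ is the intersection of the stabilizers of its orbits on $\Q/\Z$. So $\cZ_G$ defines exactly the $\cZ$-definable relations fixed by $G$, and it determines $G$.
\end{proof}

Together with Theorem \ref{th:char}, these lemmas give the following.

\begin{cor}\label{co:tests}
Definability in each structure of Theorem \textup{\ref{th:class}(1)--(4)} is equivalent to a conjunction of some of the nine conditions. A mixed relation $X$ is definable in $\cZ_G$ if and only if it satisfies \textup{(N)}, \textup{(C)}, \textup{(H)} and $G\subseteq G_X$.
\end{cor}

\subsection{Removing a parameter}

Let $\cR$ be an additive reduct and $\cR_1$ its expansion by $1$. Every relation definable in $\cR_1$ is the member $Y_1$ of an $\cR$-definable family $(Y_a)_{a\in\R}$. When the members are subsets of $\R$, fact (F3) applies to all of them, with a common ultimate period.

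\begin{lem}\label{le:segment}
If $Y_1=I$, there is an $\cR$-definable set $S$ with $1\in S$ and $0\notin S$ such that, for $a\in S$, the set $Y_a$ is the closed segment with endpoints $0$ and $a$.
\end{lem}

\begin{proof}
Let $S$ consist of the $a\neq0$ such that $Y_a$ is closed under midpoints, $Y_a\cap-Y_a=\{0\}$, and $Y_a=a-Y_a$. Such a set $Y_a$ is dense in its convex hull and has locally finite boundary. So every interior point of the hull is a midpoint of two elements, and $Y_a$ is an interval. The last two requirements identify its endpoints.
\end{proof}

\begin{lem}\label{le:cyclic}
Let $T$ be a mixed ternary relation that is the preimage of a translation-invariant strict cyclic order on $\R/\Z$. Then $K=\{x\mid T(0,x,2x)\}$ is $C$ or $-C$.
\end{lem}

\begin{proof}
Modulo $\Z$, the set $K$ is a union of some number $r$ of arcs and points. Let $m\ge3$ be a multiple of $r!$, and let $u/m$ be the successor of $0$ in $\frac1m\Z/\Z$. By invariance the successor of $x$ is $x+u/m$. So $u$ is invertible modulo $m$, and $K$ meets this subgroup in $\{ju/m\mid0<j<m/2\}$. Let $w$ be the inverse of $u$ with $|w|<m/2$. Adding $1/m$ adds $w$ to $j$. Hence exactly $|w|$ points $x$ of the subgroup satisfy $x\in K$ and $x+1/m\notin K$, and so $|w|\le r$. Since $w$ is prime to $r!$, we get $w=\pm1$. Thus $K$ agrees with $C$ or $-C$ on $\frac1m\Z$. One of the two cases occurs for infinitely many factorials $m$, and (F1) concludes.
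\end{proof}

\begin{lem}\label{le:sign}
Let $\cR$ be a reduct of $\str{\R,+,K}$. Suppose that some $\cR$-definable family, with definable index set, contains $K$ and has no members other than $K$ and $-K$. Then $\cR$ is $\str{\R,+,K}$ or its symmetric part.
\end{lem}

\begin{proof}
A formula that defines $X$ from $K$ defines $-X$ from $-K$. Quantifying over the family, we can therefore define in $\cR$ every symmetric relation of $\str{\R,+,K}$. If $\cR$ defines some $X\ne-X$, then $K$ is the only member of the family from which the formula of $X$ defines $X$. So $K$ is definable.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}

Suppose first that $\cR$ defines $\{-1,1\}$. If some definable $X$ is not symmetric, take a rational $q\in X\setminus-X$. The conditions $a\in\{-1,1\}$ and $aq\in X$ define $1$, so $\cR=\cR_1$. Otherwise every definable family satisfies $Y_{-1}=-Y_1$. A symmetric relation $Y_1$ then equals $Y_1\cup Y_{-1}$, so $\cR$ is the symmetric part of $\cR_1$.

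Suppose now that $\cR$ does not define $\{-1,1\}$. Then
\begin{equation}\label{eq:finite}
\text{every finite $\cR$-definable subset of $\R$ is contained in $\{0\}$.}
\end{equation}
Indeed, a nonempty finite definable set $F$ not containing $0$ consists of rationals. So $\{a\mid aF\subseteq F\}$ is definable, and it equals $\{1\}$ or $\{-1,1\}$. By Corollary \ref{co:eleven} there are three cases.

\medskip\noindent\emph{Case 1: $\cR_1=\cA(C_\sigma)$.} Take a family with $Y_1=C_\sigma$. Let $S$ be the set of $a$ such that $\R$ is the disjoint union of $Y_a$, $-Y_a$ and $\{0\}$, and $Y_a\sd(Y_a+a)$ has at most two elements. Then $1\in S$. For $a\in S$, consider the points $t$ such that exactly one of $t\pm\delta$ lies in $Y_a$ for all small $\delta>0$. They form a locally finite set that contains $0$, is invariant under translation by $a$, and has an integer ultimate period. If $a$ were irrational, this set would be dense in a half-line. So $S\subseteq\Q$, and $S$ is discrete by (F4). As $\cR_1$ does not define $\Z$, Lemma \ref{le:unary}(2) shows that $S$ is finite. This contradicts \eqref{eq:finite}.

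\medskip\noindent\emph{Case 2: $\cR_1$ is a reduct of $\cA(<)$.} We claim that every $\cR$-definable $X$ satisfies (D). Otherwise take a rational $q\in X\sd2X$, and put $A=\{t\mid tq\in X\}$. The definable set $B=A\sd2A$ is bounded and contains $1$, so it is infinite by \eqref{eq:finite}. Then $\cR_1$ defines $I$ by Lemma \ref{le:unary}(1). Using the segments of Lemma \ref{le:segment}, we can define the boundary of $B$ in $\cR$. This boundary is finite and has a nonzero element, contradicting \eqref{eq:finite}.

By Lemma \ref{le:homog}, $\cR$ is a reduct of $\str{\R,+,<}$, and it is $\str{\R,+}$ if $\cR_1=\cA$. Otherwise $\cR_1$ defines $I$. The set $S$ of Lemma \ref{le:segment} is definable in $\str{\R,+,<}$ and contains $1$, hence all positive reals. So the segment from $0$ to $a$ is uniformly definable for all $a\ne0$. For $a\neq0$, the nonzero $x$ whose segment shares a nonzero point with that of $a$ form the half-line $(0,\infty)$ or $(-\infty,0)$ containing $a$. By Lemma \ref{le:sign}, $\cR$ is $\str{\R,+,<}$ or its symmetric part.

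\medskip\noindent\emph{Case 3: $\cR_1$ defines $\Z$.} Take a family with $Y_1=\Z$ and common ultimate period $p$. Each member that is a nonzero subgroup contains $p$. The intersection of these members is a subgroup between $p\Z$ and $\Z$, so $\cR$ defines $\Z$.

If $\cR_1$ defined $I$, then in the notation of Lemma \ref{le:segment} the set $\{a\in S\mid Y_a\cap\Z=\{0,a\}\}$ would contradict \eqref{eq:finite}. If it defined $\N=Y_1$, the same would be true of the set of $a$ such that $Y_a$ is closed under addition and
\[
Y_a\cup-Y_a=\Z,\qquad Y_a\cap-Y_a=\{0\},\qquad Y_a\setminus\{0\}=Y_a+a.
\]
So $\cR_1$ is $\cA(\Z)$ or $\cA(C)$.

By Lemma \ref{le:qe}, an $\cR$-definable set $A\subseteq\R$ has the form $A'\sd F$, with $A'$ of some integer period $p$ and $F$ finite. We have $t\in A'$ if and only if $A$ contains more than $|F|$ points of $t+p\Z$. So $F$ is $\cR$-definable, and $F\subseteq\{0\}$. Applying this to the sets $\{t\mid tq\in X\}$ shows that every $\cR$-definable $X$ satisfies (H).

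If $\cR_1=\cA(\Z)$, Lemmas \ref{le:homog} and \ref{le:galois} give $\cR=\cZ_G$ for some $G$. If $\cR_1=\cA(C)$, then $\cR$ is a reduct of $\str{\R,+,C}$. Take a family in which $Y_1$ is the preimage of the usual cyclic order of $\R/\Z$. Restrict it to the integers $a$ for which $Y_a$ is the preimage of an invariant cyclic order. These $Y_a$ are mixed. By Lemmas \ref{le:cyclic} and \ref{le:sign}, $\cR$ is $\str{\R,+,C}$ or its symmetric part.

\medskip
It remains to see that the listed structures are distinct. Those of (1) and their symmetric parts define $\{-1,1\}$. The others do not, by Lemma \ref{le:homog}. Each structure of (1) and (2) has a nonsymmetric relation, so it differs from its symmetric part. Both have the same expansion by $1$, because $(X\times\{1\})\cup(-X\times\{-1\})$ is symmetric. The expansion by $1$ separates all remaining pairs, except pairs of structures $\cZ_G$, which Lemma \ref{le:galois} separates.\qed

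\section{Decidability and complexity}\label{s:dec}

We use the following standard bound \cite[Chapters 10 and 17]{Sch86}. A solvable system of strict or weak linear inequalities in $N$ real unknowns, or in $N$ integer unknowns, whose coefficients have bit length at most $s$, has a solution of bit length $(N+1)^{O(1)}s$. The number of inequalities plays no role.

\subsection{Two-point certificates}

\begin{prop}\label{pr:cert}
Fix an additive reduct $\cS$ with finitely many relations. There is a nondeterministic procedure which, given $n$ and $H$, outputs pairs of points of $\Q^n$ in time polynomial in $n$ and $\log H$, with the following property. A normal relation $X\subseteq\R^n$ of height $H$ fails to be definable in $\cS$ if and only if some output pair has exactly one member in $X$.
\end{prop}

\begin{proof}
We give such a procedure for each test of Corollary \ref{co:tests}. Put $H'=(2n+3)H$, and call a vector \emph{small} if its bit length is at most a suitable fixed polynomial in $n$ and $\log H$. Every nonempty normal relation of height $H'$ has a small rational point. Every sign class of $\Lambda_{H'}$ has a small integer point.

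Let $Y$ be normal of height $H'$, $x\in\frac1d\Z^n$ and $v\in\Z^n\setminus\{0\}$. For any integer $k>H'(1+n(|x|+1))$ we have
\begin{equation}\label{eq:finitestep}
x\in Y^{\infty v}\iff x+kv\in Y,\qquad x\in Y^{\eps v}\iff x+\frac{v}{2dnH'|v|}\in Y.
\end{equation}
Indeed, after the long step every atom has its eventual value, and the short step changes each $\lambda(x)\in\frac1d\Z$ by less than $1/d$.

By Lemma \ref{le:limits}, each condition of Section \ref{s:lim} asserts equalities between normal relations of height $H'$ that depend only on the sign class of $v$ for $\Lambda_{H'}$. If it fails, it therefore fails for a small $v$ at a small $x$. Guess these. At most two uses of \eqref{eq:finitestep} turn each side into membership in $X$ of an explicit point.

The relations $-X$ and $\frac12X$ are normal of height $H'$. So (S) and (D) are tested by the pairs $(x,-x)$ and $(x,2x)$ with $x$ small.

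Each sign class $F$ of $\Lambda_H$ is normal of height $H'$. Indeed, $\lambda(x)\le0$ holds if and only if $\lambda(\fr x)\le c$ and $\lambda(\fl x)\le-c$ for some integer $c$ with $|c|\le nH$. On $F$, condition (H) says that $X$ agrees with the single relation $X^{\infty v}$, $v\in F\cap\Q^n$. So it can be tested at small points, using \eqref{eq:finitestep}.

Finally let $\cS=\cZ_G$. Since $\cS$ has finitely many relations, $G$ is open, and so it is the preimage of a subgroup of some $(\Z/m\Z)^\times$. We may assume that $X$ satisfies (N), (C) and (H), as otherwise it is not definable and is already detected. We claim that for $q\in\frac1d\Z^n$ and $g\in\Zu$,
\begin{equation}\label{eq:twist}
q\in g^{-1}X\iff kq\in X\qquad\text{whenever }k\ge1\text{ and }k\equiv g\pmod d.
\end{equation}
If $k\equiv g$ modulo a sufficiently divisible integer, this holds for each equation and congruence defining $X$, hence for $X$. By (H) the right side is equivalent to $kq\in X^{\infty q}$, and $X^{\infty q}$ is invariant under $dq$. So only the class of $k$ modulo $d$ matters, which proves the claim.

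Let $P$ be a cell of the periodic family $\cH$ of Section \ref{s:char}, and let $q,q'$ be rational points of $F\cap(\Z^n+P)$. Write $q'=q''+a$, with $q''$ in the cell of $q$ and $a\in\Z^n$. Then $q''\in F$, so $a$ lies in the span of $F$. Let $k\ge1$ be congruent to $g$ modulo a common denominator of $q$ and $q'$. Since $k$ is prime to this denominator, $kq$ and $kq''$ lie on the same members of $\cH$. Lemma \ref{le:flat} gives $kq\in X\leftrightarrow kq''\in X$. Condition (H) and Lemma \ref{le:limits} give $kq''\in X\leftrightarrow kq'\in X$.

Thus $g^{-1}X$, and in particular $X$ itself, is constant on the rational points of each set $F\cap(\Z^n+P)$. These sets are normal of height $H'$. So if $g^{-1}X\ne X$, the two relations differ at a small point. By \eqref{eq:twist} it suffices to output the pairs $(q,kq)$, where $q$ is small with denominator $d$, and $1\le k\le dm$ is prime to $dm$ with its class modulo $m$ in the image of $G$.
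\end{proof}

\subsection{The type of a formula}

\begin{lem}\label{le:bounds}
Let $\varphi$ be a prenex formula of length $\ell$ with $k$ quantifier blocks. The relation it defines has a type $(h,B,D)$ of bit length $\ell^{O(1)}$ if $k=0$, and $2^{\ell^{O(k)}}$ if $k\ge1$. This type can be computed within the same time bound.
\end{lem}

\begin{proof}
Let $k=0$, and let $D$ be the product of all occurrences of denominators in $\varphi$. For a term $\tau$, let $\bar\tau$ be the linear form obtained by erasing floors and additive constants. By induction on $\tau$, for $z\in D\Z^n$ we have $\bar\tau(z)\in\Z$ and $\tau(x+z)=\tau(x)+\bar\tau(z)$. Fix $r\in\{0,\dots,D-1\}^n$ with $\fl x\equiv r\pmod D$. Then
\[
\tau(x)\le0\iff\bar\tau(\fl x-r)\le\fl{-\tau(r+\fr x)}.
\]
All floors on the right, including those inside $\tau$, have values of bit length $\ell^{O(1)}$. Each choice of these values is expressed by linear inequalities on $\fr x$ with coefficients of that bit length. This gives the required type.

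Complementation preserves the type. So consider the projection of a relation of type $(h,B,D)$ along $m$ variables. The relation is a union of products of a system on the integer parts and a system on the fractional parts, and the two factors can be projected separately. The minors formed from the coefficients of the eliminated variables are bounded by $\Delta=(mh)^m$. Put $h'=2m^2h^2\Delta^2$.

By Motzkin's transposition theorem, the projection of the fractional system is described by the extreme nonnegative combinations of its inequalities that cancel the $m$ variables. Each uses at most $m+1$ inequalities, with integer multipliers at most $\Delta$. The resulting coefficients are at most $h'$.

For the integer system we argue as in \cite{HKMMZ24}. Apart from congruences on the remaining variables, it reads $z\equiv r\pmod D$ and $Az\le b$, where $b$ is affine in those variables. If $Az\le b$ has a real solution, it has a basic solution $Eb/\delta$. Here $1\le\delta\le\Delta$, and each row of the integer matrix $E$ has at most $m$ nonzero entries, bounded by $\Delta$. By \cite{CGST86}, if a system with matrix $A$ has an integer solution, then it has one within distance $m\Delta$ of any real solution. Apply this after the substitution $z=r+Dw$. If our system is solvable, it then has a solution
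\[
z=(Eb+e)/\delta\qquad\text{with }e\in\Z^m,\ |e|\le m\Delta^2D.
\]
Substitute these candidates and take the union over $E$, $\delta$ and $e$. The projection has type $(h',\,h'(B+D),\,D\cdot\Delta!)$.

After $k$ blocks, $\log h$ is $\ell^{O(k)}$, while $\log B$ and $\log D$ are $2^{\ell^{O(k)}}$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:dec} and \ref{th:cx}}

Fix $\cS$. Given $\varphi$, compute its type by Lemma \ref{le:bounds}, and the height of the rescaled relation by Lemma \ref{le:normal}. By Proposition \ref{pr:cert}, the relation is not definable in $\cS$ if and only if
\begin{equation}\label{eq:check}
\varphi(Dy)\wedge\neg\varphi(Dy')
\end{equation}
holds for some output pair, taken in either order. There are finitely many pairs, so this is decidable.

\begin{proof}[Proof of Theorem \ref{th:dec}]
Determine which of the 27 structures of Theorem \ref{th:class}(1)--(4) define all the $Y_i$, and call them candidates. Decide also whether $\cZ$ defines all the $Y_i$. If it does, find defining formulas by exhaustive search, using the decidability of $\cM$. Compute $G=\bigcap_iG_{Y_i}$ by trying all units modulo a common denominator of their predicates, and add $\cZ_G$ to the candidates. The test of Proposition \ref{pr:cert} is uniform in this description of $G$.

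The structure $\str{\R,+,Y_1,\dots,Y_k}$ is a reduct of every candidate. By Theorem \ref{th:class} and Lemma \ref{le:galois}, it is itself a candidate. So it defines $X$ if and only if all candidates do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cx}]
We guess the pair and verify \eqref{eq:check}. For quantifier-free $\varphi$ this takes polynomial time, which gives the upper bound in (1).

Suppose that $\varphi$ has $k\ge1$ blocks. Lemma \ref{le:bounds} applies to its subformulas. Once the earlier variables have rational values of bit length $s$, the bound on solutions of linear systems lets us restrict the next block to rationals of bit length $\ell^{O(1)}(s+2^{\ell^{O(k)}})$. So the pair and all the blocks can be restricted to bit length $2^{\ell^{O(k)}}$.

For arbitrary formulas we have $k\le\ell$ after passing to prenex form. We obtain an alternating algorithm with time $2^{2^{\ell^{O(1)}}}$ and linearly many alternations. Presburger arithmetic is complete for this class \cite{Ber80}, which gives the upper bound in (3).

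For fixed $k$, the innermost block can be decided in deterministic exponential time. Enumerate the truth values of the atoms and introduce an integer unknown for each floor. This yields mixed integer programs with $N=O(\ell)$ unknowns, and these are solvable in time $2^{N^{O(1)}}$ times a polynomial in their size \cite{Len83,Kan87}. Each conjunct of \eqref{eq:check} is left with $k-1$ blocks. Together with the initial guess they fit into $k$ alternating blocks, the first being existential. This gives the upper bound in (2).

For the lower bounds, note that $\cA(\N,I)=\cM$ and that $1$ is definable from $+$ and $\N$. So some $U\in\{\N,I\}$ is not definable in $\cS$. Given a Presburger sentence $\forall z\,\psi(z)$, with $z$ an $m$-tuple, relativize the quantifiers of $\psi$ to $\Z$ and put
\[
X=\{(z,t)\in\R^{m+1}\mid z\notin\Z^m\ \vee\ \psi(z)\ \vee\ t\in U\}.
\]
If the sentence is true, then $X=\R^{m+1}$ is definable in $\cS$. If it is false, then $\forall z\,(z,t)\in X$ defines $U$, so $X$ is not. The formula of $X$ has the same quantifier prefix as $\psi$. Truth of such sentences is coNP-hard for quantifier-free $\psi$, and $\Pi_k^{\mathrm{EXP}}$-hard for $\Sigma_k$ formulas $\psi$ \cite{Haa14}. For arbitrary $\psi$ it is Presburger arithmetic itself.
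\end{proof}

By Lemma \ref{le:qe}, a subset of $\Z^n$ is definable in $\str{\Z,+,1}$ if and only if it is definable in $\cA(\Z)$. The last reduction works inside $\Z^{m+1}$ with $U=\N$. So the three bounds of Theorem \ref{th:cx} are also exact for the integer problem of \cite{CF10,CH20}.

\subsection{Addition is needed}

\begin{prop}\label{pr:undec}
There is a structure on $\R$, given by three mixed relations, for which it is undecidable whether $\{m\}$ is definable, given a positive integer $m$.
\end{prop}

\begin{proof}
By \cite{Con87}, there is a partial function $f$ on the positive integers with the following properties. Its domain is a finite union of residue classes, it is linear on each of them, and it is undecidable whether the orbit of a given $m$ leaves the domain. Take the relations
\[
\{(x,y)\in\Z^2\mid|y|=|x|+1\},\qquad\{\pm(x,f(x))\mid x\in\operatorname{dom}f\},
\]
and the set $T$ of positive integers outside $\operatorname{dom}f$. The first relation defines each set $\{-m,m\}$. If the orbit of $m$ reaches $T$ in $k$ steps, this property distinguishes $m$ from $-m$. Otherwise, change the sign of every nonzero integer $x$ such that the orbit of $|x|$ never reaches $T$. This is an automorphism, and it moves $m$.
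\end{proof}

\section{Conclusion}

Two extensions follow directly. First, a mixed relation is definable with real parameters in an additive reduct if and only if it is definable there with the constant $1$, by (F1) applied to the set of suitable parameters. So this variant is decidable too. Second, in Theorem \ref{th:dec} the relation $X$ may be any relation recognized by an automaton in an integer base. One decides whether it is mixed by \cite{BC22}, and if so one finds a formula for it by exhaustive search.

We have not determined the complexity when $X$ is given by an automaton. We also leave open whether definability is decidable in the reducts of $\cM$ that contain the order but not addition.

\begin{thebibliography}{HKMMZ24}

\bibitem[AFK24]{AFK24} E.~Alouf, A.~Fornasiero and I.~Kaplan. Stable reducts of elementary extensions of Presburger arithmetic. arXiv:2412.10336.

\bibitem[AP22]{AP22} H.~Abu Saleh and Y.~Peterzil. Additive reducts of real closed fields and strongly bounded structures. arXiv:2205.04199.

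\bibitem[BC21]{BC21} A.~B\`es and C.~Choffrut. Theories of real addition with and without a predicate for integers. \emph{Log. Methods Comput. Sci.} 17(2), 2021.

\bibitem[BC22]{BC22} A.~B\`es and C.~Choffrut. Decidability of definability issues in the theory of real addition. \emph{Fund. Inform.} 188(1), 2022.

\bibitem[Ber80]{Ber80} L.~Berman. The complexity of logical theories. \emph{Theoret. Comput. Sci.} 11, 1980.

\bibitem[BFL08]{BFL08} F.~Bouchy, A.~Finkel and J.~Leroux. Decomposition of decidable first-order logics over integers and reals. In \emph{TIME}, 2008.

\bibitem[CF10]{CF10} C.~Choffrut and A.~Frigeri. Deciding whether the ordering is necessary in a Presburger formula. \emph{Discrete Math. Theor. Comput. Sci.} 12(1), 2010.

\bibitem[CGST86]{CGST86} W.~Cook, A.~M.~H. Gerards, A.~Schrijver and \'E.~Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Programming} 34, 1986.

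\bibitem[CH20]{CH20} D.~Chistikov and C.~Haase. On the power of ordering in linear arithmetic theories. In \emph{ICALP}, 2020.

\bibitem[Con18]{Con18} G.~Conant. There are no intermediate structures between the group of integers and Presburger arithmetic. \emph{J. Symb. Log.} 83, 2018.

\bibitem[Con87]{Con87} J.~H. Conway. FRACTRAN: a simple universal programming language for arithmetic. In \emph{Open Problems in Communication and Computation}, Springer, 1987.

\bibitem[FR75]{FR75} J.~Ferrante and C.~Rackoff. A decision procedure for the first order theory of real addition with order. \emph{SIAM J. Comput.} 4, 1975.

\bibitem[GS66]{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16, 1966.

\bibitem[Haa14]{Haa14} C.~Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. In \emph{CSL-LICS}, 2014.

\bibitem[HKMMZ24]{HKMMZ24} C.~Haase, S.~N. Krishna, K.~Madnani, O.~S. Mishra and G.~Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. In \emph{ICALP}, 2024.

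\bibitem[Kan87]{Kan87} R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.} 12, 1987.

\bibitem[Len83]{Len83} H.~W. Lenstra. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem[LL13]{LL13} G.~Leloup and F.~Lucas. c-Regular cyclically ordered groups. arXiv:1312.5269.

\bibitem[Mil16]{Mil16} A.~Milchior. B\"uchi automata recognizing sets of reals definable in first-order logic with addition and order. arXiv:1610.06027.

\bibitem[Sch86]{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Wal20]{Wal20} E.~Walsberg. Generalizing a theorem of B\`es and Choffrut. arXiv:2002.10508.

\bibitem[Wei99]{Wei99} V.~Weispfenning. Mixed real-integer linear quantifier elimination. In \emph{ISSAC}, 1999.

\end{thebibliography}

\end{document}
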